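\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Critical Proportion in the Livshits Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive proportion Livshits theorem recognizes a coboundary from the vanishing of a positive proportion of its periods. We determine how quickly this proportion may tend to zero. For a $C^\alpha$ function over a hyperbolic automorphism of the $2$-torus, $0<\alpha<2$, the critical proportion among orbits of length $n$ is $n^{-(2+\alpha)/(4-2\alpha)+o(1)}$. More generally, we find the exact exponent for every H\"older weight and every smooth volume preserving Anosov surface diffeomorphism or $3$-dimensional flow, where for flows the conclusion is taken modulo closed $1$-forms. In every dimension we obtain an explicit exponent larger than $1/2$.
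\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f^t$ denotes a transitive Anosov diffeomorphism or flow on a closed connected Riemannian manifold $M$, and $P$ is its set of closed orbits. We write $\ell(\gamma)$ for the length of $\gamma\in P$. The \emph{period} $\ell_\phi(\gamma)$ of $\phi:M\to\R$ is its sum or integral around $\gamma$. By the theorem of Livshits \cite{Liv}, a H\"older function is a coboundary exactly when the set $Q\coloneqq\{\gamma\in P\mid\ell_\phi(\gamma)=0\}$ is all of $P$.

To measure $Q$, fix a H\"older weight $\psi$ and $\Delta>0$. Let $P(T,\Delta)$ and $Q(T,\Delta)$ consist of the orbits in $P$ and $Q$ with length in $(T,T+\Delta]$, and put
\[
\rho_\phi(T)\coloneqq\frac{\sum_{\gamma\in Q(T,\Delta)}\exp(\ell_\psi(\gamma))}{\sum_{\gamma\in P(T,\Delta)}\exp(\ell_\psi(\gamma))},
\]
with $0/0=0$. For diffeomorphisms we take $\Delta=1$. Dilsavor and Marshall Reber \cite{DMR} proved that $\limsup\rho_\phi(T)>0$ forces $\phi$ to be a coboundary, assuming for flows that $E^s\oplus E^u$ is not integrable. For the related problem of marked length spectrum rigidity, Cantrell \cite{Can} lowered the required proportion to anything much larger than $T^{-1/2}$, and he asked for a Livshits theorem with a decaying proportion.

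The rate $T^{-1/2}$ is the limit of arguments based on the central limit theorem. We show that the true threshold lies beyond it and depends on the regularity of $\phi$. For example, let $f$ be a hyperbolic automorphism of $\mathbb T^2$, $\psi=0$, and $0<\alpha<2$. Then the implication
\[
\phi\in C^\alpha\ \text{ and }\ \limsup_{n\to\infty}n^\kappa\rho_\phi(n)>0\quad\Longrightarrow\quad\phi\text{ is a coboundary}
\]
is true for $\kappa<\frac12+\frac{\alpha}{2-\alpha}$ and false for $\kappa>\frac12+\frac{\alpha}{2-\alpha}$. Here $C^\alpha$ means Lipschitz for $\alpha=1$ and $C^{1,\alpha-1}$ for $\alpha>1$.

For flows there is a topological obstruction. Following Gogolev and Rodriguez Hertz \cite{GRH}, call $\phi$ an \emph{abelian coboundary} if its periods are those of a closed $1$-form. Such a function can have $\rho_\phi(T)$ of order $T^{-1/2}$ without being a coboundary \cite{PS}. For a diffeomorphism we use the same term, with closed $1$-forms on the mapping torus. An abelian coboundary with $Q\ne\emptyset$ is a coboundary if $f^t$ is a flow and $H^1(M;\R)=0$. The same holds if $f$ is a diffeomorphism fixing no nonzero class in $H^1(M;\R)$, as is always the case on tori and nilmanifolds.

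For $1<\alpha<2$, we call $f^t$ \emph{$\alpha$-bunched} if it is $C^\infty$ and there is $t>0$ such that, at every point,
\[
\|Df^t|_{E^s}\|\,\|Df^t|_{E^u}\|^{\alpha-1}<1,\qquad \|Df^{-t}|_{E^u}\|\,\|Df^{-t}|_{E^s}\|^{\alpha-1}<1 .
\]
By \emph{volume preserving} we mean $C^\infty$ and preserving a smooth volume. Let $\lambda^u$ be the logarithmic unstable Jacobian (per unit time, for flows), so that $-\lambda^u$ is the geometric potential. The equilibrium state $\mu_\psi$ always satisfies, for some $c,D>0$,
\begin{equation}\label{eq:D}
\mu_\psi(B(p,r))\ge cr^D\qquad(p\in M,\ 0<r<1).
\end{equation}

\begin{theorem}\label{thm:upper}
Let $f^t$ be a transitive Anosov diffeomorphism or flow, $\psi$ H\"older, and $0<\alpha<2$. If $\alpha>1$, assume that $f^t$ is $\alpha$-bunched. With $D$ as in \eqref{eq:D}, set
\[
\beta\coloneqq\begin{dcases}\frac{\alpha}{D-\dim M+2-\alpha}&\text{if $f^t$ is volume preserving},\\ \frac{\alpha}{D+1}&\text{otherwise}.\end{dcases}
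\]
If $\phi\in C^\alpha(M)$ and
\[
\limsup_{T\to\infty}\frac{T^{1/2+\beta}}{(\log T)^{9\beta}}\,\rho_\phi(T)=\infty,
\]
then $\phi$ is an abelian coboundary. If $\limsup T^{1/2}\rho_\phi(T)=\infty$, then $\phi$ is a coboundary.
\end{theorem}

For a volume preserving system with the geometric weight, this gives $\beta=\alpha/(2-\alpha)$ in every dimension. The last sentence of the theorem is its easy part, and it recovers \cite[Theorems 1.1 and 1.2]{DMR}. When the pressure $\PP(\psi)$ is positive, summing over windows gives the same statements for orbits of length at most $T$.

In the lowest dimensions we find the exact exponent for every weight. With $m$ ranging over invariant probability measures and $h(m)$ denoting entropy, let
\[
A\coloneqq\max\left\{\frac{\PP(\psi)-m(\psi)}{m(\lambda^u)}\ \middle|\ h(m)\ge\frac\alpha2\,m(\lambda^u)\right\},\qquad
\kappa_c\coloneqq\frac12+\frac{\alpha}{2A-\alpha}.
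\]

\begin{theorem}\label{thm:sharp}
Let $f^t$ be a volume preserving Anosov diffeomorphism of a surface or a volume preserving Anosov flow on a $3$-manifold. Let $\psi$ be H\"older and $0<\alpha<2$.
\begin{enumerate}[(a)]
\item If $\phi\in C^\alpha(M)$ and $\limsup T^\kappa\rho_\phi(T)>0$ for some $\kappa<\kappa_c$, then $\phi$ is an abelian coboundary. In the diffeomorphism case it is a coboundary.
\item There is $\phi\in C^\alpha(M)$, not an abelian coboundary, such that $\limsup T^\kappa\rho_\phi(T)=\infty$ for every $\kappa>\kappa_c$.
\end{enumerate}
\end{theorem}

Taking $m$ to be the volume shows that $A\ge1$. For the geometric weight, $A=1$. We do not decide what happens at $\kappa=\kappa_c$, and we do not claim that Theorem \ref{thm:upper} is optimal for dissipative or higher dimensional systems.

Our use of approximate eigenfunctions and temporal distance comes from Dolgopyat's work on rapid mixing \cite{Dol}, where the exponents are not optimized. To reach the correct exponent, we treat an approximate eigenfunction as a map from $M$ to the disc and count its vortices. This idea is borrowed from Ginzburg--Landau theory; see \cite{JS}. The examples in (b) use hyperbolic cross approximation, which goes back to Smolyak \cite{Smo}.

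Here is a geometric consequence.

\begin{corollary}
Let $N$ be a closed oriented real hyperbolic manifold, $0<\alpha<2$, and $\kappa<\frac12+\frac{\alpha}{2-\alpha}$. Suppose that, for arbitrarily large $T$, a function $u\in C^\alpha(N)$ integrates to zero over a proportion at least $T^{-\kappa}$ of the closed geodesics of length at most $T$. Then it integrates to zero over every closed geodesic.
\end{corollary}

\begin{proof}
The geodesic flow is $\alpha$-bunched for every $\alpha\in(1,2)$, and its measure of maximal entropy is the volume. By Theorem \ref{thm:upper}, the integrals of $u$ are the periods of a class in $H^1(SN;\R)\cong H^1(N;\R)$. Reversing a geodesic changes the sign of this period and preserves the integral of $u$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

It is enough to treat flows. Indeed, suspend a diffeomorphism with roof $1$, and extend $\phi$ and $\psi$ by multiplying by a bump function of integral $1$ in the time variable. This preserves periods, regularity, bunching and $A$, and it adds $1$ to both $D$ and $\dim M$. Conversely, integrating over the time variable turns a $C^\alpha$ function on the suspension into a $C^\alpha$ function on the base with the same periods.

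So let $f^t$ be a flow with generator $X$, and write $d=\dim M$ and $\mu=\mu_\psi$. Adding a constant to $\psi$ changes $\rho_\phi$ by a bounded factor, so we assume $\PP(\psi)=0$. Then
\begin{equation}\label{eq:count}
\sum_{\gamma\in P(T,\Delta)}\exp(\ell_\psi(\gamma))\asymp\frac1T
\end{equation}
whenever $T$ is large and $P(T,\Delta)\ne\emptyset$. For weak mixing flows this follows from \cite[Chapter 7]{PP}. The remaining flows are constant roof suspensions, where it is the corresponding fact for maps. We call a quantity \emph{negligible} if it is $O(T^{-k})$ for every $k$.

\subsection{Symbolic dynamics}
We use the following facts from \cite{Bow,BR,PP}. There are a mixing subshift of finite type $(\Sigma,\sigma)$, a H\"older roof $R>0$, and a H\"older finite-to-one semiconjugacy $\pi$ from the suspension onto $f^t$. The edges of the Markov rectangles lie in a closed nowhere dense set $Y$, which is the union of a forward invariant and a backward invariant closed set. The set $M_0$ of points whose orbits miss $Y$ has full measure. Each of its points has a single preimage, determined by the rectangles that its orbit crosses.

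Put $\Phi(x)=\int_0^{R(x)}\phi(\pi(x,t))\,dt$, define $\Psi$ likewise, and let $\nu$ be the equilibrium state of $\Psi$. Then $\Psi$ has pressure zero, and $\mu$ is the image of the normalized measure $\nu\times dt$. We give a point $x\in\operatorname{Fix}(\sigma^n)$ the \emph{weight} $e^{S_n\Psi(x)}$, where $S_n$ denotes the Birkhoff sum. The total weight in a cylinder $C$ of length at most $n$ is $O(\nu(C))$. If $E$ depends on $x_0,\dots,x_{L-1}$ and $E'$ on $x_k,x_{k+1},\dots$, then
\begin{equation}\label{eq:mix}
\begin{aligned}
\nu(E\cap E')&\lesssim\nu(E)\nu(E')&&\text{for }k\ge L,\\
\nu(E\cap E')&\ge\tfrac12\nu(E)\nu(E')&&\text{for }k\ge L+O(1).
\end{aligned}
\end{equation}

Closed orbits that are not prime or that meet $Y$ carry exponentially small weight, both in $M$ and in $\Sigma$. The others correspond bijectively. A point within $\eps$ of $Y$ avoids a fixed ball for a time $\gtrsim\log(1/\eps)$ in the past or in the future. Its code then omits a fixed word during that time, so \eqref{eq:mix} gives $c>0$ with
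\begin{equation}\label{eq:edge}
\mu\{p\mid d(p,Y)<\eps\}\lesssim\eps^c .
\end{equation}

Every H\"older $G$ on $\Sigma$ can be written as $G^++U\circ\sigma-U$, where $G^+$ depends only on $x_0,x_1,\dots$. The maps $G\mapsto G^+$ and $G\mapsto U$ are bounded and linear into a H\"older space. If $G$ has small H\"older norm, then, uniformly in $G$ and for some $\theta<1$,
\begin{equation}\label{eq:pert}
\begin{gathered}
\sum_{\sigma^nx=x}e^{S_n(\Psi+iG)(x)}=z(G)^n+O(\theta^n),\\
\log z(G)=i\nu(G)-\tfrac12\operatorname{var}(G)+O(\|G\|^3).
\end{gathered}
\end{equation}
Here $|z(G)|\le1$, and the dynamical variance $\operatorname{var}(G)$ vanishes only if $G$ is cohomologous to a constant.

\subsection{Local product structure}
For nearby $x,y\in M$, let $z=[x,y]$ be the point of $W^s_{\rm loc}(x)$ such that $f^\tau z\in W^u_{\rm loc}(y)$ for a small $\tau$. The \emph{local path} from $x$ to $y$ through $z$ and $f^\tau z$ follows a stable leaf, an orbit and an unstable leaf. Its length is $O(d(x,y))$.

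In a small flow box, $\mu$ is equivalent, with uniformly bounded densities, to the product of a stable measure, an unstable measure and $dt$ \cite{Hay}. Hence there is $C_0$ with the following property. For every $p$ and every small $r$, there is a \emph{box} $B$ with $B(p,3r)\subset B\subset B(p,C_0r)$ such that, for all Borel sets $E$,
\begin{equation}\label{eq:box}
(\mu\times\mu)\{(x,y)\in B^2\mid[x,y]\in E\}\le C_0\,\mu(B)\,\mu(E\cap B(p,C_0r)).
\end{equation}

Define the continuous function
\begin{multline*}
I(x,y)\coloneqq\int_0^\infty\big(\phi(f^tx)-\phi(f^tz)\big)dt+\int_0^\tau\phi(f^tz)\,dt\\
+\int_0^\infty\big(\phi(f^{-t}y)-\phi(f^{\tau-t}z)\big)dt .
\end{multline*}
For $\alpha\le1$ we have $|I(x,y)|\lesssim\|\phi\|_{C^\alpha}d(x,y)^\alpha$. The next lemma is a local form of the periodic cycle functional criterion in \cite{GRH}.

\begin{lemma}\label{lem:triangle}
Suppose $\phi_0\in C^\alpha(M)$ is not an abelian coboundary. There are an open ball $\cN\subset C^\alpha(M)$ about $\phi_0$ containing no abelian coboundary, a constant $c_*>0$, and nonempty open sets $U_1,U_2,U_3$ inside one small ball of $M$, such that
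\[
|I(x_1,x_2)+I(x_2,x_3)+I(x_3,x_1)|\ge c_*\qquad(\phi\in\cN,\ x_k\in U_k).
\]
\end{lemma}

\begin{proof}
Suppose this sum vanishes, for $\phi_0$, on all triples of sufficiently small diameter. Summing $I$ along a fine subdivision of a loop then defines a homomorphism $\pi_1(M)\to\R$. Since $I(x,f^\tau x)=\int_0^\tau\phi_0(f^tx)\,dt$, it takes the value $\ell_{\phi_0}(\gamma)$ on each closed orbit $\gamma$, contrary to the hypothesis. Thus the sum is nonzero on arbitrarily small triples, and we conclude by continuity. Abelian coboundaries form a closed set because their period functions form a finite dimensional space.
\end{proof}

\begin{lemma}\label{lem:form}
If $\alpha>1$ and $f^t$ is $\alpha$-bunched, then there is a $1$-form $\omega$ with $\omega(X)=\phi$ and $\|\omega\|_{C^{\alpha-1}}\lesssim\|\phi\|_{C^\alpha}$ whose integral over the local path from $x$ to $y$ is $I(x,y)$.
\end{lemma}

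\begin{proof}
Set $\omega(X)=\phi$. Set $\omega(v)=-\int_0^\infty d\phi(Df^tv)\,dt$ on $E^s$ and $\omega(v)=\int_0^\infty d\phi(Df^{-t}v)\,dt$ on $E^u$. This gives the formula for $I$. The graphs of $\omega$ over $E^s$ and $E^u$ are the stable and unstable bundles of the $C^{\alpha-1}$ cocycle
\[
(v,c)\mapsto\Big(Df^tv,\ c+\int_0^td\phi(Df^uv)\,du\Big)
\]
on $TM\times\R$. By the pointwise H\"older section theorem \cite{PSW}, the invariant section of a $C^{\alpha-1}$ fibre contraction is $C^{\alpha-1}$ provided that the contraction rate, times the power $\alpha-1$ of the local Lipschitz constant of the inverse base map, is uniformly less than $1$. For the graph transform defining the stable bundle, these two quantities are $O(\|Df^t|_{E^s}\|)$ and $O(\|Df^t|_{E^u}\|)$. Bunching therefore gives the condition for large $t$. The unstable bundle is symmetric, and the norm bound follows from the closed graph theorem.
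\end{proof}

\subsection{Dimension three}\label{sec:three}
Let $f^t$ be a volume preserving $3$-dimensional flow, with a metric for which $\lambda^u>0$. Then $\|Df^t|_{E^s}\|\,\|Df^t|_{E^u}\|\asymp1$, so $f^t$ is $\alpha$-bunched for all $\alpha\in(1,2)$. Fix $\alpha'$ with $\max(1,\alpha)<\alpha'<2$. The weak foliations are $C^{\alpha'}$ \cite{HK}. Hence small smooth transversals have $C^{\alpha'}$ coordinates in which weak unstable leaves are horizontal and weak stable leaves are vertical. From now on, \emph{rectangles} are taken in these coordinates.

Write $\mu=\bar\mu\times dt$ near a transversal. Let $V$ be a rectangle of width $a_1\le1$ and height $a_2\le1$, and let $p\in\overline V$. Define $t^\pm$ by
\[
\int_0^{t^+}\lambda^u(f^tp)\,dt=\log\frac1{a_1},\qquad\int_{-t^-}^0\lambda^u(f^tp)\,dt=\log\frac1{a_2}.
\]
The flow box over $V$ is comparable to a Bowen ball for the time interval $[-t^-,t^+]$. The Gibbs property and bounded distortion therefore give
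\begin{equation}\label{eq:gibbs}
\bar\mu(V)\asymp\exp\int_{-t^-}^{t^+}\psi(f^tp)\,dt .
\end{equation}
In particular, $\bar\mu(2V)\asymp\bar\mu(V)$, where $2V$ is the concentric double of $V$.

\section{Proofs of the main theorems}

Fix $0<\alpha<2$, and assume bunching if $\alpha>1$. We call $\beta$ \emph{admissible} in either of two cases.
\begin{enumerate}[(i)]
\item We have $\beta=\alpha/D$, where $D$ satisfies \eqref{eq:D}.
\item The flow is volume preserving and $\beta=\alpha/(D-d+2-\alpha)$, where $D\ge d$ has the following property. There are $c,\eps>0$ such that, for small $r$, every $r$-separated set of points $p$ with $\mu(B(p,r))<cr^D$ has at most $r^{2-d-\alpha+\eps}$ elements.
\end{enumerate}
The exponents in Theorem \ref{thm:upper} are admissible. Both main theorems depend on the following estimate, which is proved in Section \ref{sec:key}.

\begin{theorem}\label{thm:key}
Let $\cN$ be as in Lemma \ref{lem:triangle}, and let $\beta$ be admissible. There are $b_0,c>0$ such that, for $\phi\in\cN$, $|s|\le1$, $|b|\ge b_0$ and $L\ge\log|b|$, every $w:\Sigma\to S^1$ depending only on $x_0,\dots,x_{L-1}$ satisfies
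\[
\cE(w)\coloneqq\int\big|e^{i(sR^++b\Phi^+)}w-w\circ\sigma\big|^2d\nu\ge cL^{-3}|b|^{-1/\beta}.
\]
\end{theorem}

We first convert this into cancellation among periodic orbits. Choose a nonnegative $\eta\in C_c^\infty(0,\infty)$ which equals $1$ on $[1/\max R,2/\min R]$ and satisfies the Gevrey bounds $|\eta^{(k)}|\le(Ck^2)^k$ for $k\ge1$. Summing by parts $k$ times gives
\begin{equation}\label{eq:parts}
\Big|\sum_n\eta(n/T)z^n\Big|\lesssim T\left(\frac{Ck^2}{T|1-z|}\right)^k\qquad(|z|\le1,\ 1\le k\le T).
\end{equation}
For $E\subset\Sigma$, put
\[
F_T^E(s,b)\coloneqq\sum_n\eta(n/T)\sum_xe^{S_n(\Psi+isR+ib\Phi)(x)},
\]
where $x$ runs over the points of $\operatorname{Fix}(\sigma^n)$ whose orbits avoid $E$. Write $F_T=F_T^\emptyset$.

\begin{lemma}\label{lem:high}
Let $H=(T/\log^9T)^\beta$, and let $E$ be a union of cylinders of length $O(\log T)$. Then $F^E_T(s,b)$ is negligible, uniformly in $\phi\in\cN$ and in $E$, in each of the ranges
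\[
|s|\le1,\ \ b_0\le|b|\le H\qquad\text{and}\qquad s=0,\ \ (\log^9T/T)^{1/2}\le|b|\le b_0 .
\]
\end{lemma}

\begin{proof}
Fix $k\ge1$ and take $L=\lceil B\log T\rceil$ with $B$ large. After a shift, $E$ depends only on $x_0,\dots,x_L$. Approximate $sR^++b\Phi^+$ by a function $G_L$ of these coordinates, and put $e^{\Psi_L(x)}=\nu[x_0\dots x_L]/\nu[x_1\dots x_L]$. Then $\Psi_L$ is exponentially close, in $L$, to the normalized potential cohomologous to $\Psi$. If $B$ is large, these replacements change $F_T^E$ by $O(T^{-k})$.

On functions of $x_0,\dots,x_{L-1}$, define an operator $\mathcal L$ by
\[
(\mathcal Lv)\circ\sigma=\mathbb E_\nu\big(1_{E^c}e^{iG_L}v\mid x_1,\dots,x_L\big).
\]
The modified sum is $\sum_n\eta(n/T)\operatorname{tr}\mathcal L^n$. The operator $\mathcal L$ is an $L^2(\nu)$ contraction on a space of dimension $T^{O(B)}$. By \eqref{eq:parts} with $\lfloor\log T\rfloor$ summations, it suffices to show that each eigenvalue $z$ satisfies $|1-z|\ge\log^3T/T$.

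Let $\mathcal Lv=zv$ with $\|v\|_2=1$. Conditional expectation is an orthogonal projection, so
\[
1-|z|^2=\|1_Ev\|_2^2+\|1_{E^c}e^{iG_L}v-zv\circ\sigma\|_2^2 .
\]
Hence $\|e^{iG_L}v-v\circ\sigma\|_2\lesssim|1-z|^{1/2}$. Iterating $l=L+O(1)$ times and using the lower bound in \eqref{eq:mix}, we get
\[
\big\||v|-1\big\|_2^2\le2\operatorname{Var}_\nu|v|\le2\big\||v|-|v|\circ\sigma^l\big\|_2^2\lesssim L^2|1-z|.
\]
Thus $w=v/|v|$, with $w=1$ where $v=0$, has $\cE(w)\lesssim L^2|1-z|+T^{-2}$.

In the first range, Theorem \ref{thm:key} gives $\cE(w)\gtrsim L^{-3}\log^9T/T$. In the second range, apply the theorem to $w^q$ at frequency $qb$, where $q=\lceil b_0/|b|\rceil$. This gives $q^2\cE(w)\gtrsim L^{-3}$, and hence the same bound. In both cases $|1-z|\gtrsim\log^4T/T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
We prove the statement for every admissible $\beta$. If $\phi$ is cohomologous to a constant, then either it is a coboundary or $Q$ is empty. So assume that it is not.

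Put $s'=s+b\mu(\phi)$. The function $\Phi-\mu(\phi)R$ has mean zero and variance $\varsigma^2>0$. For small $s$ and $b$, \eqref{eq:pert} gives
\[
\log z(sR+b\Phi)=is'\nu(R)-\tfrac12\varsigma^2b^2+O(s'^2+|s'b|+|b|^3).
\]
Therefore $|1-z|\gtrsim|s'|+b^2$ on some square $[-\eps_0,\eps_0]^2$ with $\eps_0\le1$. By \eqref{eq:parts} and the trivial bound $|F_T|\lesssim T$,
\begin{equation}\label{eq:low}
\iint_{[-\eps_0,\eps_0]^2}|F_T|\,ds\,db\lesssim\iint_{\R^2}\frac{T\,ds'\,db}{(1+T|s'|+Tb^2)^2}\lesssim T^{-1/2}.
\end{equation}

Choose a nonnegative Schwartz function $\chi(y)=\int\widehat\chi(b)e^{iby}db$ such that $\chi\ge1$ on $[-\Delta-1,\Delta+1]$ and $\operatorname{supp}\widehat\chi\subset[-\eps_0,\eps_0]$. Define a positive measure on $\R$ by
\[
m_T\coloneqq\sum_n\eta(n/T)\sum_{\sigma^nx=x}e^{S_n\Psi(x)}\chi(S_nR(x)-T)\,\delta_{S_n\Phi(x)} .
\]
A prime orbit in $P(T,\Delta)$ that misses $Y$ corresponds to $\asymp T$ periodic points. So \eqref{eq:count} gives $\rho_\phi(T)\lesssim m_T(\{0\})$, up to a negligible error. Also,
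\[
\int e^{iby}dm_T(y)=\int\widehat\chi(s)e^{-isT}F_T(s,b)\,ds .
\]
Testing $m_T$ against translates of $\chi$ and using \eqref{eq:low}, we obtain
\begin{equation}\label{eq:unit}
\sup_{y\in\R}m_T([y,y+1])\lesssim T^{-1/2}.
\end{equation}
This proves the last assertion of the theorem.

Now suppose that $\phi$ is not an abelian coboundary. Let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-b_0,b_0]$. By Lemma \ref{lem:high}, up to a negligible error,
\[
m_T(\{0\})\le\int\chi(Hy)\,dm_T(y)=\frac1H\int\left(\int\widehat\chi(b/H)\zeta(b)e^{iby}db\right)dm_T(y).
\]
The inner integral is $O((1+y^2)^{-1})$, uniformly in $H\ge1$. Hence \eqref{eq:unit} gives $\rho_\phi(T)\lesssim T^{-1/2}H^{-1}$, as required. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We now work in the setting of Section \ref{sec:three}, and put $\beta_c=\alpha/(2A-\alpha)$. Part (a) follows from the preceding proof and the next lemma.

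\begin{lemma}\label{lem:adm}
Every $\beta\in(0,\beta_c)$ is admissible.
\end{lemma}

\begin{proof}
We must show that every $D>1+2A$ has the property in (ii). If not, then along a sequence $r\to0$ there are $r$-separated sets of at least $r^{-1-\alpha+o(1)}$ points $p$ with $\mu(B(p,r))<r^D$. Define $t^\pm$ at these points using $a_1=a_2=r$. At the cost of a factor $O(\log^2r)$ in cardinality, we may take $t^\pm$ independent of $p$, up to bounded errors in the defining equations. Let $t=t^-+t^+$. By \eqref{eq:gibbs},
\[
\int_{-t^-}^{t^+}\psi(f^up)\,du\le(D-1)\log r+O(1),
\]
while the integral of $\lambda^u$ over the same segment is $2\log(1/r)+O(1)$.

A Bowen ball of fixed small radius for $[-t^-,t^+]$ lies in a tube of radius $O(r)$ and bounded length. It therefore contains $O(1/r)$ of our points. So at least $r^{-\alpha+o(1)}$ of these orbit segments of length $t$ are separated at a fixed scale. Let $m$ be a limit of the averages over these segments. Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wal} bounds $h(m)$ below by the exponential growth rate of their number, so $h(m)\ge\frac\alpha2m(\lambda^u)$. We also have $-m(\psi)\ge\frac{D-1}2m(\lambda^u)$. Hence $A\ge(D-1)/2$, a contradiction.
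\end{proof}

For part (b), fix a small open coordinate square $S$ in a transversal. Let $C_c^\infty(S)$ refer to the coordinates of Section \ref{sec:three}. For a function $g$ on $S$, let $\ell_g(\gamma)$ be the sum of $g$ over the crossings of $S$ by $\gamma$, and define $\rho_g$ accordingly. Put
\[
\|g\|_*\coloneqq\inf\{\|\phi\|_{C^\alpha(M)}\mid\ell_\phi=\ell_g\}.
\]
Multiplying $g$ by a bump function in the flow direction shows that $\|g\|_*\lesssim\|g\|_{C^\alpha}$. Together with the Livshits theorem, it also shows that $\mu(\phi)=\bar\mu(g)$ whenever $\ell_\phi=\ell_g$. The following approximation result is proved in Section \ref{sec:construction}.

\begin{proposition}\label{prop:step}
Let $\cN$ be as in Lemma \ref{lem:triangle}. Suppose that $g\in C_c^\infty(S)$ has the periods of a function in $\cN$, that $\bar\mu(g)=0$, and that $\ell_g=0$ on a finite set $\cF$ of prime orbits. Let $\kappa>\kappa_c$ and $\eps_*>0$. Then there are arbitrarily large $T$ for which some $g'\in C_c^\infty(S)$ satisfies
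\[
\|g'-g\|_*<\eps_*,\qquad\bar\mu(g')=0,\qquad\ell_{g'}|_\cF=0,\qquad\rho_{g'}(T)\ge T^{-\kappa}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The functions $\ell_g$ with $g\in C_c^\infty(S)$ form an infinite dimensional space. So there is $g_0$ with $\bar\mu(g_0)=0$ whose periods are those of a function $\phi_0\in C^\alpha(M)$ that is not an abelian coboundary. Take $\cN$ about $\phi_0$.

Apply Proposition \ref{prop:step} repeatedly to obtain $g_k$ and $T_k\to\infty$ with $\rho_{g_k}(T_k)\ge T_k^{-\kappa_c-1/k}$. At each stage, let $\cF$ contain the prime orbits underlying all the zero periods in the earlier windows. Choose $\eps_*$ so small at each stage that representatives $\phi_k$ of the $g_k$ stay in $\cN$ and converge in $C^\alpha$ to some $\phi\in\cN$. Then $\phi$ is not an abelian coboundary, and $\rho_\phi(T_k)\ge T_k^{-\kappa_c-1/k}$ for every $k$.
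\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

All constants are uniform in $\phi\in\cN$. We fix a small $c_0>0$ and then take $b_0$ large. The constants in terms written $O(c_0)$ do not depend on $c_0$. Put
\[
r\coloneqq(c_0/|b|)^{1/\alpha}.
\]

\subsection*{Step 1: transfer to the manifold}
Write $sR+b\Phi=sR^++b\Phi^++U\circ\sigma-U$, where $U$ has H\"older norm $O(|b|)$. Define $v:M_0\to S^1$ by
\[
v(\pi(x,t))=w(x)\exp\Big(iU(x)+i\int_0^t(s+b\phi)(\pi(x,u))\,du\Big),\qquad0\le t<R(x).
\]
Along an orbit, $v$ rotates with angular velocity $s+b\phi$, apart from jumps at the returns. The mean square size of a jump is $\cE(w)$.

We claim that there is a constant $B$ such that, for $p$ outside a set of measure $O(e^{-(1+1/\beta)L})$,
\begin{equation}\label{eq:cont}
|v(p)-v(q)|\le c_0\quad\text{for all }q\in M_0\text{ with }d(p,q)\le e^{-BL}.
\end{equation}
Since $|b|\le e^L$, the symbols $x_k$ with $|k|\le B_1L$ determine $we^{iU}$ to within $c_0/2$, if $B_1$ is large. Discard the points within $e^{-B_2L}$ of a Markov rectangle. Also discard those whose orbits pass within $e^{-B_2L}$ of $Y$ within $B_1L+2$ returns in either direction. By \eqref{eq:edge}, the discarded set is small enough when $B_2$ is large. If $B$ is sufficiently large and $p$ remains, then $q$ has the same symbols as $p$ for $|k|\le B_1L$. Moreover, their last crossing points, and the times elapsed since, differ by $O(e^{-BL})$. This proves the claim.

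Choose $\Lambda\asymp L$ so large that local stable and unstable leaves contract to size less than $e^{-BL}$ in time $\Lambda$, and that truncating the integrals in $I$ at $\Lambda$ changes $bI$ by at most $c_0$. Call $p\in M_0$ \emph{regular} if \eqref{eq:cont} holds at $f^{\pm\Lambda}p$ and
\begin{equation}\label{eq:transport}
\Big|v(f^tp)-v(p)\exp\Big(i\int_0^t(s+b\phi)(f^up)\,du\Big)\Big|\le c_0\qquad(|t|\le\Lambda+1).
\end{equation}
Let $Z$ be the set of points that are not regular. Chebyshev's inequality, applied to a sum of $O(L)$ jumps, gives
\[
\mu(Z)\lesssim L^2\cE(w)+e^{-L}|b|^{-1/\beta}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\mu(Z)\gtrsim|b|^{-1/\beta}/\log|b|.
\end{equation}

Suppose that $x$, $y$ and $z=[x,y]$ are regular and that $d(x,y)=O(r)$. Use \eqref{eq:cont} to compare $f^\Lambda x$ with $f^\Lambda z$, and $f^{-\Lambda}y$ with $f^{\tau-\Lambda}z$. Together with \eqref{eq:transport} and $|s\tau|=O(r)$, this gives
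\begin{equation}\label{eq:holonomy}
v(y)=v(x)e^{ibI(x,y)}+O(c_0).
\end{equation}

\subsection*{Step 2: smoothing at scale $r$}
Take a maximal $r$-separated set $\{p_k\}$, boxes $B_k$ about its points as in \eqref{eq:box}, and a smooth partition of unity $\theta_k$ supported in $B(p_k,2r)$ with $|d\theta_k|\lesssim1/r$. If $\alpha\le1$, put $h_k=0$. If $\alpha>1$, let $h_k$ be linear in normal coordinates at $p_k$, with $dh_k(p_k)=\omega(p_k)$. In both cases,
\begin{equation}\label{eq:linear}
I(x,y)=h_k(y)-h_k(x)+O(r^\alpha)\qquad(x,y\in B_k).
\end{equation}

Let $C_1\ge1$ be a Lipschitz constant for the maps $f^t$, $|t|\le1$. Let $c$ and $D$ be as in the definition of admissibility, and put $m_0=c(r/C_1)^D$. Call the index $k$ \emph{bad} if
\begin{equation}\label{eq:bad}
\mu(Z\cap B(p_k,C_0r))>\frac{m_0}{3(C_0+2)},
\end{equation}
or if some $p\in B(p_k,2r)$ has $\mu(B(p,r/C_1))<m_0$. Otherwise call it \emph{good}. Let $N$ be the number of bad indices, and let $\Omega$ be the union of the corresponding balls $B(p_k,2r)$.

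If $k$ is good, then \eqref{eq:box} and Fubini's theorem give a point $x_k\in B_k$ and a set $E_k$ with $\mu(E_k)\le m_0/3$ such that $x_k$, $y$ and $[x_k,y]$ are regular for all $y\in B_k\setminus E_k$. By \eqref{eq:holonomy} and \eqref{eq:linear}, the function $W_k=v(x_k)e^{ib(h_k-h_k(x_k))}$ satisfies
\[
v=W_k+O(c_0)\quad\text{on }B_k\setminus E_k .
\]
For bad $k$, put $W_k=e^{ibh_k}$. Define $W=\sum_k\theta_kW_k$.

Suppose $p\notin\Omega$ lies in both $B(p_k,2r)$ and $B(p_l,2r)$. Then $B(p,r)$ contains a point outside $E_k\cup E_l$, and $W_k/W_l$ varies by $O(|b|r^\alpha)=O(c_0)$ on this ball. Thus $W_k(p)=W_l(p)+O(c_0)$. It follows that $W(p)=W_k(p)+O(c_0)$, so $|W|>1/2$ off $\Omega$.

\subsection*{Step 3: an almost closed form}
Let $\omega_1=b\sum_k\theta_k\,dh_k$ and $\nabla W=dW-iW\omega_1$. If $\alpha\le1$, then $\omega_1=0$. If $\alpha>1$, then $dh_k=\omega+O(r^{\alpha-1})$ on the support of $\theta_k$. Since $\sum_kd\theta_k=0$, in both cases we get
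\[
|\nabla W|\lesssim r^{-1},\qquad|d\omega_1|\lesssim r^{-2}.
\]
Choose a smooth function $q$ on $\R$ with $q(u)=1/u$ for $u\ge1/4$, and put
\[
j\coloneqq\omega_1+q(|W|^2)\operatorname{Im}(\overline W\nabla W).
\]
Where $|W|>1/2$ we have $j=d\arg W$, so $dj$ vanishes off $\Omega$. The identities
\[
d|W|^2=2\operatorname{Re}(\overline W\nabla W),\qquad d\operatorname{Im}(\overline W\nabla W)=\operatorname{Im}(\overline{\nabla W}\wedge\nabla W)-|W|^2d\omega_1
\]
show that $|dj|\lesssim r^{-2}$ everywhere.

Use the Hodge decomposition to write $j=j_0+\xi$, with $j_0$ closed and $\xi=d^*\mathbf G\,dj$, where $\mathbf G$ is the Green operator. The kernel of $d^*\mathbf G$ is $O(d(x,y)^{1-d})$, so this operator is bounded on $L^1(\mathrm{vol})$ and on $L^\infty$. Hence
\begin{equation}\label{eq:hodge}
\|\xi\|_{L^1(\mathrm{vol})}\lesssim Nr^{d-2},\qquad\|j_0\|_\infty\lesssim r^{-2}.
\end{equation}

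Next we compare $j(X)$ with $b\phi$. If $\alpha>1$, then $j=b\omega+O(1/r)$. Thus, everywhere on $M$,
\begin{equation}\label{eq:jbig}
j(X)=b\phi+O(|b|^{1/\alpha}).
\end{equation}

If $\alpha\le1$, consider a segment $f^{[0,t_0]}p$ with $t_0\le1$ that misses $\Omega$. Given $t\in[0,t_0]$, choose $k$ and $l$ with $p\in B(p_k,2r)$ and $f^tp\in B(p_l,2r)$. There is a point $y\in B(p,r/C_1)$ outside $E_k\cup f^{-t}E_l$. Applying \eqref{eq:transport} at $y$ gives
\[
W(f^tp)=W(p)\exp\Big(i\int_0^t(s+b\phi)(f^up)\,du\Big)+O(c_0).
\]
This holds for every $t\in[0,t_0]$, so it lifts to a continuous choice of argument. Therefore
\begin{equation}\label{eq:jsmall}
\int_0^{t_0}(j(X)-b\phi)(f^tp)\,dt=O(1).
\end{equation}

\subsection*{Step 4: counting bad indices}
Choose $\Lambda_0\asymp\log|b|$ so that local leaves contract to size $r^2$ in time $\Lambda_0$, and so that truncating $I$ at $\Lambda_0$ costs at most $1/|b|$. Deform the local path from $x$ to $y$ as follows. Flow from $x$ to $f^{\Lambda_0}x$, and cross to $f^{\Lambda_0}z$ in the stable leaf. Flow back to $f^{\tau-\Lambda_0}z$, cross to $f^{-\Lambda_0}y$ in the unstable leaf, and flow to $y$. The signed integral of $\phi$ over the orbit segments is $I(x,y)+O(1/|b|)$. By \eqref{eq:hodge}, the two short arcs contribute $O(1)$ to the integral of $j_0$.

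Take $y_k\in U_k$ for $k=1,2,3$, as in Lemma \ref{lem:triangle}. The three deformed paths joining these points cyclically form a contractible loop, over which $j_0$ integrates to zero. Assume that $\alpha>1$, or that the orbit segments in this loop miss $\Omega$. Then \eqref{eq:jbig} or \eqref{eq:jsmall} gives
\begin{equation}\label{eq:loop}
c_*|b|\le o(|b|)+C\sum_p\int_{-\Lambda_0-1}^{\Lambda_0+1}|\xi|(f^tp)\,dt,
\end{equation}
where $p$ runs over the three points $y_k$ and their three brackets.

If $N=0$, then $\Omega=\emptyset$ and $\xi=0$, which contradicts \eqref{eq:loop}. In case (i) every bad index satisfies \eqref{eq:bad}. Hence $\mu(Z)\gtrsim r^D\asymp|b|^{-1/\beta}$, which proves \eqref{eq:goal}.

In case (ii), choose the $y_k$ independently according to the invariant volume on $U_k$. The volume is an equilibrium state, so \eqref{eq:box} shows that each of the six points $p$ has bounded density. By invariance and \eqref{eq:hodge}, the sum in \eqref{eq:loop} has expectation $O(\Lambda_0Nr^{d-2})$. An orbit meeting $B(p_k,2r)$ spends time $\gtrsim r$ in $B(p_k,3r)$. So the probability that one of the segments meets $\Omega$ is $O(\Lambda_0Nr^{d-1})$. When $\alpha\le1$, this is $O(\Lambda_0Nr^{d-2}/|b|)$.

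If $\Lambda_0Nr^{d-2}/|b|$ were below a small constant, some triple would therefore violate \eqref{eq:loop}. Consequently
\[
N\gtrsim r^{2-d-\alpha}/\log|b| .
\]
By (ii), only $O(r^{2-d-\alpha+\eps})$ bad indices fail \eqref{eq:bad}. The balls $B(p_k,C_0r)$ have bounded overlap, so
\[
\mu(Z)\gtrsim Nr^D\gtrsim r^{D-d+2-\alpha}/\log|b| .
\]
This is \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop:step}}\label{sec:construction}

We approximate $g$ by a function that takes values in $\delta\Z$ outside a set which most orbits of length about $T$ avoid. One small period is then shared by many orbits, and we move that period to zero.

Fix $\beta'\in(\beta_c,\kappa-\frac12)$. There is an ergodic measure $m$ for which $d_0\coloneqq h(m)/m(\lambda^u)>\alpha/2$ and for which $A'\coloneqq-m(\psi)/m(\lambda^u)$ is so close to $A$ that
\begin{equation}\label{eq:Aprime}
\frac{\alpha}{2A'}<\beta_c,\qquad0<\frac{\alpha}{2A'-\alpha}<\beta'.
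\end{equation}
To find it, mix a maximizer in the definition of $A$ with a small amount of volume. Then approximate the mixture, weakly and in entropy, by ergodic measures. This is possible for $\sigma$ by \cite{EKW}, and hence for the flow by Abramov's formula.

Choose $\vartheta<2/\alpha$ and a small $\eps>0$ with $\beta'(A'\vartheta-1)>1+2\eps$. For a large integer $J$, set
\[
\delta=2^{-J},\qquad T=\delta^{-1/\beta'},\qquad N=\lfloor\vartheta J\rfloor .
\]
Then, for some $c>0$,
\begin{equation}\label{eq:param}
\delta\,2^{\alpha N/2}\le T^{-c},\qquad\delta^{-1}2^{-A'N}\le T^{-1-2\eps}.
\end{equation}

Discard the orbits of $\cF$ that miss $S$. After rescaling coordinates, $[0,1]^2\subset S$, and $(0,1)^2$ contains $\operatorname{supp}g$ and a point of each orbit of $\cF$. We may assume that $\eps_*$ is so small that every function within $\eps_*$ of $g$ in $\|\cdot\|_*$ has a representative in $\cN$.

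\subsection*{Step 1: smoothing along hyperbolic crosses}

\begin{lemma}\label{lem:atom}
Suppose $u\in C_c^\infty(S)$ satisfies $|\partial_1^k\partial_2^{k'}u|\le2^{jk+lk'}$ for $k+k'\le2$, where $j,l\ge0$. Then $\|u\|_*\lesssim(1+j+l)2^{\alpha(j+l)/2}$.
\end{lemma}

\begin{proof}
Use a partition of unity to split $u$ into pieces supported in rectangles of size $c2^{-j}\times c2^{-l}$, with bounded overlap and $c$ small. Transport each rectangle by the flow through a fixed finite family of transversals, forwards if $j>l$ and backwards otherwise, until its sides are comparable. This takes time $O(1+j+l)$. Since transverse area is preserved, both sides are then $\asymp2^{-(j+l)/2}$.

The transport map is a product of two interval maps. Each is a composition of uniformly $C^{\alpha'}$ maps along intervals whose lengths vary geometrically. By bounded distortion, these maps and their inverses are bounded in $C^{\alpha'}$ after rescaling to unit intervals. The transported piece therefore has $C^\alpha$ norm $O(2^{\alpha(j+l)/2})$. Multiplying it by a bump function in the flow direction gives a function on $M$ with the same periods as the original piece.

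An orbit segment of length $O(1+j+l)$ meets $O(1+j+l)$ of the original rectangles. This bounds the overlap of the supports of the new functions, and the lemma follows by adding them.
\end{proof}

Let $\mathsf M_j$ be convolution on $\R$ with $2^j\varrho(2^j\,\cdot)$, where $\varrho$ is a smooth probability density supported sufficiently close to $0$. Put $\mathsf D_0=\mathsf M_0$ and $\mathsf D_j=\mathsf M_j-\mathsf M_{j-1}$, and define
\[
\Pi_N\coloneqq\sum_{j+l\le N}\mathsf D_j\otimes\mathsf D_l .
\]
For bounded $u$ supported in $[0,1]^2$, we have $\Pi_Nu\in C_c^\infty(S)$, and Lemma \ref{lem:atom} gives
\begin{equation}\label{eq:Pi}
\|\Pi_Nu\|_*\lesssim N^22^{\alpha N/2}\|u\|_\infty .
\end{equation}
Also, $\Pi_Ng\to g$ in $C^2$, because $\|(\mathsf D_j\otimes\mathsf D_l)g\|_{C^2}\lesssim2^{-j-l}$.

For a rectangle $V=V_1\times V_2$,
\begin{equation}\label{eq:cross}
\Pi_N1_V-1_V=\sum_{j=0}^N\mathsf D_j1_{V_1}\otimes(\mathsf M_{N-j}-\mathrm{Id})1_{V_2}+(\mathsf M_N-\mathrm{Id})1_{V_1}\otimes1_{V_2}.
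\end{equation}
This function is $O(N)$. It is supported in $O(N)$ rectangles of area $\asymp2^{-N}$, each containing a corner of $V$. We call their union the \emph{cross} of $V$.

\subsection*{Step 2: choosing the corners}
Fix $d_1\in(\alpha/2,d_0)$. For each large integer $q$, there are probability measures $\nu_1,\nu_2$ on $[0,1]$, with supports $K_1,K_2$, having the following properties.
\begin{itemize}
\item Each interval $[(k-1)/q,k/q]$ has mass $1/q$. Every interval of length $a$ has mass at most $Ca^{d_1}$, with $C$ independent of $q$.
\item Forward orbit averages converge to $m$ uniformly on the vertical lines over $K_1$. Backward averages do so on the horizontal lines over $K_2$.
\item Each $\nu_i$ has local dimension $d_0$ at some point $p_i\in K_i$.
\end{itemize}

Indeed, the unstable conditional measures of $m$ have exact dimension $d_0$ \cite{LY}. Restrict a typical one to a small compact set of positive measure on which the orbit averages and the limit defining the dimension converge uniformly. Flow a horizontal interval of length $1/q$ forwards until it has a fixed small length. By transitivity, after a bounded further time it crosses all the local weak stable leaves through this compact set. Pull the measure back to the interval, and normalize its mass to $1/q$. By bounded distortion, a subinterval of length $a$ has mass $O(q^{-1}(qa)^{d_1})=O(a^{d_1})$. Adding these measures gives $\nu_1$, and reversing time gives $\nu_2$.

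Call a rectangle \emph{special} if its corners lie in $K_1\times K_2$. For fixed $q$, \eqref{eq:gibbs} shows that the rectangles forming the cross of a special rectangle have measure $2^{-A'N+o(N)}$, uniformly. Since $m$ is not periodic, the orbits of $\cF$ miss the lines over $K_1$ and $K_2$. Hence they miss all these crosses when $N$ is large.

Let $\Theta$ be the product of the distribution functions of $\nu_1$ and $\nu_2$, each extended by the identity outside $[0,1]$. Then $\Theta=\mathrm{id}+O(1/q)$. The mean $\bar\mu$ and the periods on $\cF$ are linearly independent functionals on $C_c^\infty((0,1)^2)$. Add to $g$ a combination of fixed functions dual to them, with coefficients $O(1/q)$, to obtain $g_q$ such that all these functionals vanish on $\tilde g\coloneqq g_q\circ\Theta$. This is possible because the relevant matrix tends to the identity as $q\to\infty$.

The function $\tilde g$ is uniformly $d_1$-H\"older, and its mixed second difference over an $a_1\times a_2$ rectangle is $O((a_1a_2)^{d_1})$. Thus $(\mathsf D_j\otimes\mathsf D_l)(\tilde g-g)$ is $O(\min\{q^{-1},2^{-d_1(j+l)}\})$ times a function as in Lemma \ref{lem:atom}. Since $d_1>\alpha/2$, we can fix $q$ so large that
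\begin{equation}\label{eq:Theta}
\sup_N\|\Pi_N(\tilde g-g)\|_*<\eps_*/2 .
\end{equation}
For large $q$ we may also assume that, for each $\gamma\in\cF$, some special rectangle is crossed once by $\gamma$ and not at all by the rest of $\cF$. From now on $J\to\infty$.

\subsection*{Step 3: a staircase}
Expand $g_q$ in the product Haar system on $[0,1]^2$. The layer of level $(j,l)$ is $O(2^{-j-l})$ and is constant on each of $2^{j+l}$ dyadic rectangles. Keep the layers with $j+l\le J$, and round their values towards zero into $\delta\Z$. The total error is $O(J^2\delta)$.

For each dyadic coordinate, choose a preimage in $K_i$ under the distribution function of $\nu_i$. This replaces the dyadic rectangles by half-open special ones. We obtain a sum $G=\sum c_V1_V$ over $O(J/\delta)$ special rectangles, with
\[
c_V\in\delta\Z,\qquad\sum|c_V|\lesssim J^2,\qquad\|G-\tilde g\|_\infty\lesssim J^2\delta .
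\]
The periods of $G$ on $\cF$ lie in $\delta\Z$ and are $O(J^2\delta)$. Adding one term for each $\gamma\in\cF$ makes them zero and preserves these properties. By \eqref{eq:param} and \eqref{eq:cross}, $\bar\mu(\Pi_NG)=O(J^2\delta)$.

We now make the mean exactly zero. Let $p=(p_1,p_2)$. The local dimensions at $p_1$ and $p_2$ exist and are positive. So there are special rectangles $V_k$ with a corner at $p$ and sides $2^{-k+o(k)}$. They satisfy $\bar\mu(V_k)=2^{-2A'k+o(k)}$, and they miss $\cF$ for $k\ge k_0$, say. Put $k_1=\lfloor(1+\eps)\log_2T/(2A')\rfloor$, so that $\bar\mu(V_{k_1})=T^{-1-\eps+o(1)}$. For $k_0\le k\le k_1$, the numbers $e_k=\bar\mu(\Pi_N1_{V_k})$ are comparable to $\bar\mu(V_k)$, and their consecutive ratios are $T^{o(1)}$.

For $k=k_0,\dots,k_1-1$ in turn, add an integer multiple of $\delta1_{V_k}$ to $G$ so that $|\bar\mu(\Pi_NG)|\le\delta e_k$. Then add a real multiple of $1_{V_{k_1}}$ so that $\bar\mu(\Pi_NG)=0$. All the added coefficients are at most $\delta T^{o(1)}$ in absolute value.

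Let $g_1=\Pi_NG$. It has mean zero and zero periods on $\cF$. By \eqref{eq:param}, \eqref{eq:Pi} and \eqref{eq:Theta},
\[
\|g_1-g\|_*\le\|\Pi_N(G-\tilde g)\|_*+\|\Pi_N(\tilde g-g)\|_*+\|\Pi_Ng-g\|_*\le\eps_*/2+o(1).
\]
Moreover, $g_1$ takes values in $\delta\Z$ outside the \emph{exceptional rectangles}, by which we mean $V_{k_1}$ and the rectangles forming the crosses. By \eqref{eq:param}, the sum of their measures is at most $T^{-1-\eps+o(1)}$.

\subsection*{Step 4: a common period}
Let $V$ be a rectangle whose sides are at least $T^{-C}$, and let $L$ be a large multiple of $\log T$. Let $E(V)$ be the union of the cylinders $[x_{-L}\dots x_L]$ over all $x$ for which $\pi(\{x\}\times[0,R(x)])$ meets $V$. Each crossing of $V$ produces a visit to $E(V)$, with boundedly many crossings per visit. Each visit forces a crossing of $2V$ at a nearby time. In particular, $\nu(E(V))\asymp\bar\mu(V)$. Let $E$ be the union of the sets $E(V)$ over the exceptional rectangles.

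Represent $g_1$ by $\phi\in\cN$, so that $\nu(\Phi)=0$. By Lemma \ref{lem:adm}, we may apply Lemma \ref{lem:high} with $\beta=\beta_c-\eps$. It shows that $F_T^E(0,b)$ is negligible for $(\log^9T/T)^{1/2}\le|b|\le H$. For smaller $|b|$ we use
\[
|F^E_T-F_T|\lesssim T^2\nu(E)\le T^{1-\eps+o(1)}.
\]
In that range, \eqref{eq:pert} shows that the inner sum in $F_T(0,b)$ is $(1+o(1))e^{-n\operatorname{var}(\Phi)b^2/2}+O(\theta^n)$. The variance is bounded on $\cN$. With $\chi$ as in the proof of Theorem \ref{thm:upper}, it follows that
\[
\int\widehat\chi(b/H)F_T^E(0,b)\,db\gtrsim T^{1/2}.
\]

Let $\mathsf m(y)$ be the contribution to $F^E_T(0,0)$ of the periodic points with $S_n\Phi=y$. It vanishes unless $y\in\delta\Z$, so
\[
\sum_{y\in\delta\Z}\mathsf m(y)\chi(Hy)\gtrsim T^{1/2}/H .
\]
The terms with $|y|>T^{-\beta_c+2\eps}$ are negligible in total. Since $H\delta\le1$, we also have $\sum_{y\in\delta\Z}\chi(Hy)\lesssim1/(H\delta)$. Hence there is $y$ with
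\begin{equation}\label{eq:popular}
|y|\le T^{-\beta_c+2\eps},\qquad\mathsf m(y)\gtrsim\delta T^{1/2}.
\end{equation}

\subsection*{Step 5: moving the period to zero}
Let $V$ be the square centred at $p$ with side $T^{-(1-\eps)/(2A')}$, so that $\bar\mu(V)=T^{-1+\eps+o(1)}$. Put $n_0=\lceil T^{2\eps}\rceil$. We claim that, apart from negligible weight, the periodic points of period $n\asymp T$ give orbits that cross $V$ at least once and $2V$ at most $n_0$ times. Indeed, by \eqref{eq:mix}, those avoiding $E(\frac12V)$ have weight
\[
\lesssim(1-T^{-1+\eps+o(1)})^{cT/L}.
\]
More than $n_0$ crossings of $2V$ force $k=\lfloor cn_0/L\rfloor$ disjoint occurrences of words from $E(2V)$ within one period. By \eqref{eq:mix} again, this has weight $\lesssim(T^{\eps+o(1)})^k/k!$. Both bounds are negligible.

Divide $2V\setminus V$ into $n_0+1$ concentric frames of equal width. Each remaining orbit counted by $\mathsf m(y)$ misses one of the frames. Sort these orbits by that frame, by the number $k\in[1,n_0]$ of crossings of the square that it encloses, and by which of $O(T)$ windows contains the length. By \eqref{eq:count} and \eqref{eq:popular}, one class $Q'$ lies in some $P(T',\Delta)$ with $T'\asymp T$ and has weighted proportion
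\[
\gtrsim\delta T^{-1/2}n_0^{-2}\asymp T^{-1/2-\beta'-4\eps}.
\]

Let $u_1$ be a bump function equal to $1$ on the square enclosed by the chosen frame, and equal to $0$ beyond that frame. Let $u_2\ge0$ be a bump function supported in $V_{k_1}$ and equal to $1$ on $\frac12V_{k_1}$. Both can be chosen with $C^\alpha$ norm $T^{\alpha/(2A')+O(\eps)}$, and their supports miss $\cF$. Also, $\bar\mu(u_1)/\bar\mu(u_2)=T^{2\eps+o(1)}$. Define
\[
g'\coloneqq g_1-\frac yk\left(u_1-\frac{\bar\mu(u_1)}{\bar\mu(u_2)}u_2\right).
\]
Then $\bar\mu(g')=0$. The orbits in $Q'$ avoid $V_{k_1}$, so $\ell_{g'}=0$ on $Q'\cup\cF$. Finally,
\[
\|g'-g_1\|_*\le T^{-\beta_c+\alpha/(2A')+O(\eps)}.
\]
By \eqref{eq:Aprime}, we may choose $\eps$ at the outset so that this tends to zero and $\frac12+\beta'+4\eps<\kappa$. For large $J$, the function $g'$ and the length $T'$ then have all the required properties. \qed

\end{document}
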